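\documentclass[conference]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsfonts,amssymb}

\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\E}[1]{{\rm E}\left[{#1}\right]}
\newcommand{\SNR}{{\rm SNR}}

\begin{document}

\title{A Short Proof of the Capacity Upper Bound \\ for a Cascade of Nonlinear and Noisy Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The split-step Fourier model of an optical fiber is a cascade of nonlinear maps and Gaussian noise steps. Kramer, Yousefi, and Kschischang used the entropy power inequality to bound its capacity by log(1+SNR) per complex sample. A short, self-contained proof of this bound is given that needs only the chain rule, convexity, and data processing for relative entropy. The main step treats the addition of noise as the loss of one of several exchangeable copies of the signal. The proof involves no differential entropies, Jacobians, or limits.
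\end{abstract}

\section{Introduction}
\label{sec:intro}
Upper bounds on the capacity of optical fiber are much scarcer than lower bounds, for which see, e.g., \cite{Essiambre10,Keykhosravi15,Sefidgaran20}. The basic upper bound is due to Kramer, Yousefi, and Kschischang~\cite{Kramer15}. They showed that the split-step Fourier cascade with $L$ complex samples carries at most $L\log(1+\SNR)$ nats, where $\SNR$ is the ratio of the input energy to the accumulated noise energy. Their proof bounds the output entropy, shows in polar coordinates that the nonlinearity preserves differential entropy, and applies the entropy power inequality (EPI) at each noise step. The companion paper~\cite{Yousefi15} uses the EPI in the same way, and we know of no proof that avoids it. The EPI carries the difficulty: even the short proof of it in~\cite{Rioul17} must smooth the densities, construct a triangular transport map, and estimate a Jacobian.

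Our aim is a proof of the same bound that is short with nothing left to the EPI. We follow one number along the fiber: the relative entropy between the signal after $k$ steps, for a fixed input, and the white noise that would have accumulated with no input. The nonlinearity cannot increase this number because it leaves the law of white Gaussian noise unchanged. The next noise step multiplies the number by at most $k/(k+1)$ because it amounts to discarding one of $k+1$ exchangeable copies of the signal. These factors telescope.

The contraction by $k/(k+1)$ is a known inequality, and so is the kind of argument that we use for it. After scaling, it is the entropy decay associated with Gross's logarithmic Sobolev inequality~\cite{Gross75}, \cite[Ch.~5]{Bakry14}. It is also a Gaussian case of the result of Kamath and Nair~\cite{Kamath15} that relative entropy contracts by $m/n$ from a sum of $n$ independent and identically distributed terms to a partial sum of $m$ terms; see~\cite{Dembo01} for the earlier version for maximal correlation. Courtade~\cite{Courtade20} and Courtade and Wang~\cite{CourtadeWang25} apply inequalities of Han--Shearer type to the terms of a sum, as we do. Our contribution is to notice that the equal noise steps of the cascade match the leave-one-out case of this argument exactly, and that the capacity bound then follows in a few lines. None of these earlier results is assumed below.

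Sec.~\ref{sec:prelim} collects the properties of relative entropy that we need, and Sec.~\ref{sec:signal} describes the channel. The bound is proved in Sec.~\ref{sec:capacity}. Sec.~\ref{sec:discussion} treats spectral efficiency, more general cascades, and the relation to entropy power, and Sec.~\ref{sec:conclusions} summarizes.

\section{Preliminaries}
\label{sec:prelim}
\subsection{White Gaussian Vectors}
For $s>0$, let $G_s$ be the law of a vector whose entries are independent, proper complex Gaussian variables with mean zero and variance $s$. We use the same symbol for every length. For length $L$ the density is $(\pi s)^{-L}e^{-\|\ul{x}\|^2/s}$. Logarithms are natural unless a base is shown.

\subsection{Relative Entropy}
We measure distance from white noise by
\begin{align*}
   D_s(\ul{X}) = D(P_{\ul{X}} \| G_s), \quad
   D_s(\ul{X}|\ul{Y}) = \E{D(P_{\ul{X}|\ul{Y}} \| G_s)}
\end{align*}
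where $D(\cdot\|\cdot)$ is relative entropy, with values in $[0,\infty]$. The following textbook properties hold for arbitrary distributions~\cite{Polyanskiy25}. The chain rule and convexity give
\begin{align}
   D_s(\ul{Y},\ul{X}) & = D_s(\ul{Y}) + D_s(\ul{X}|\ul{Y}) \label{eq:chain} \\
   D_s(\ul{X}|\ul{Y}) & \le D_s(\ul{X}|\ul{Y},\ul{Z}) \label{eq:cond} \\
   I(\ul{X};\ul{Y}) & \le I(\ul{X};\ul{Y}) + D_s(\ul{Y}) = D_s(\ul{Y}|\ul{X}). \label{eq:dual}
\end{align}
The last line is the usual duality bound, see~\cite{Lapidoth03}. Data processing says that if a channel, random or deterministic, takes the law $G_s$ to the law $G_t$, then every input $\ul{X}$ and its output $\ul{Y}$ satisfy
\begin{align} \label{eq:dpi}
   D_t(\ul{Y}) \le D_s(\ul{X}).
\end{align}
Finally, if $\ul{X}$ has length $L$ and finite energy, then averaging the logarithm of the ratio of two Gaussian densities gives
\begin{align} \label{eq:change}
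   D_t(\ul{X}) = D_s(\ul{X}) + L\log\frac{t}{s} - \left(\frac{1}{s}-\frac{1}{t}\right)\E{\|\ul{X}\|^2}
\end{align}
and likewise with conditioning.

\subsection{Han's Inequality}
Suppose $\ul{Y}_1,\ldots,\ul{Y}_{k+1}$ are exchangeable, i.e., permuting them does not change their joint law. Then Han's inequality~\cite{Han78} takes the form
\begin{align} \label{eq:han}
   D_s(\ul{Y}_1,\ldots,\ul{Y}_k) \le \frac{k}{k+1}\, D_s(\ul{Y}_1,\ldots,\ul{Y}_{k+1}).
\end{align}
To prove it, set $c_i=D_s(\ul{Y}_i|\ul{Y}_1,\ldots,\ul{Y}_{i-1})$. Exchangeability and \eqref{eq:cond} give $c_i=D_s(\ul{Y}_{i+1}|\ul{Y}_2,\ldots,\ul{Y}_i)\le c_{i+1}$. The average of $c_1,\ldots,c_k$ is therefore at most the average of $c_1,\ldots,c_{k+1}$, which by \eqref{eq:chain} is \eqref{eq:han}.

\section{Signal Propagation}
\label{sec:signal}
\subsection{The Split-Step Cascade}
The model of~\cite{Kramer15} discretizes the equation
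\begin{align*}
   \frac{\partial a}{\partial z} + j \frac{\beta_2}{2} \frac{\partial^2 a}{\partial t^2} - j \gamma |a|^2 a = n
\end{align*}
where $j=\sqrt{-1}$, $a(z,t)$ is the optical field, and $n$ is amplifier noise with spectral density $N_{\rm ASE}$ and bandwidth $B_n$. A fiber of length $z^*=K\Delta_z$ is cut at the points $z_k=k\Delta_z$, and the vector $\ul{a}(z_k)$ holds $L$ samples of the field over a time $T=L\Delta_t$. For $k=0,\ldots,K-1$ we have
\begin{align} \label{eq:step}
   \ul{a}(z_{k+1}) = {\bf F}^\dag \, {\bf D}_L \, {\bf F} \, {\bf D}_N \, \ul{a}(z_k) + \ul{n}(z_{k+1})
\end{align}
which combines three operations.
\begin{enumerate}
\item Nonlinearity. The diagonal matrix ${\bf D}_N$ multiplies each entry $a$ of $\ul{a}(z_k)$ by $e^{j\gamma|a|^2\Delta_z}$.
\item Dispersion. ${\bf F}$ is the unitary discrete Fourier transform matrix, and ${\bf D}_L$ is a fixed diagonal matrix with entries of modulus one. Their phases will not matter.
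\item Noise. The vectors $\ul{n}(z_k)$ are independent of each other and of $\ul{a}(0)$, and they have the law $G_{\sigma^2}$ with $\sigma^2=(N_{\rm ASE}B_n/z^*)\Delta_z\Delta_t>0$.
\end{enumerate}
The input has an arbitrary distribution with finite energy $E_0=\E{\|\ul{a}(0)\|^2}$, and the signal-to-noise ratio is
\begin{align} \label{eq:snr}
   \SNR = \frac{E_0}{N_{\rm ASE}B_nT} = \frac{E_0}{KL\sigma^2}.
\end{align}

\subsection{Normalized Form}
Set $\ul{X}_k=\ul{a}(z_k)/\sigma$. Then \eqref{eq:step} becomes
\begin{align} \label{eq:model}
   \ul{X}_{k+1} = \Phi(\ul{X}_k) + \ul{N}_{k+1}, \quad \ul{N}_{k+1}\sim G_1
\end{align}
where $\Phi$ turns the phase of each entry by a function of its modulus and then applies a unitary matrix. We use only two properties of this map:
\begin{align}
   & \|\Phi(\ul{x})\| = \|\ul{x}\| \text{ for all } \ul{x} \label{eq:norm} \\
   & \Phi \text{ takes } G_s \text{ to } G_s \text{ for all } s>0. \label{eq:invariant}
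\end{align}
The first is immediate. For the second, note that under $G_s$ the phases of the entries are independent and uniform given the moduli, and they remain so when turned by functions of the moduli. A unitary matrix also preserves $G_s$.

\section{Capacity Bound}
\label{sec:capacity}
We prove that $I(\ul{a}(0);\ul{a}(z^*))\le L\log(1+\SNR)$ for all $K$, $L$, $\beta_2$, $\gamma$, and all inputs. The proof has two parts.
\begin{enumerate}
\item Use Han's inequality to show that $kD_k(\ul{X}_k|\ul{X}_0)$ does not increase with $k$.
\item Use the output energy to turn this into a bound on mutual information.
\end{enumerate}

\subsection{Contraction Along the Cascade}
\label{subsec:contraction}
Let $k\ge1$, let $\ul{U}$ be any random vector of length $L$, and let $\ul{N}\sim G_1$ be independent of $\ul{U}$. We claim that
\begin{align} \label{eq:contraction}
   (k+1)\, D_{k+1}(\ul{U}+\ul{N}) \le k\, D_k(\ul{U}).
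\end{align}
Set $v=k(k+1)$ and draw $\ul{W}_1,\ldots,\ul{W}_{k+1}$ from $G_v$, independently of each other and of $\ul{U}$. Their average $\ul{M}$ has the law $G_k$. It is uncorrelated with the deviations $\ul{W}_i-\ul{M}$, and hence independent of them jointly. Each deviation therefore has variance $v-k=k^2$ per entry. Define the exchangeable copies
\begin{align} \label{eq:copies}
   \ul{Y}_i = \ul{U} + (\ul{W}_i-\ul{M}), \quad i=1,\ldots,k+1.
\end{align}
The deviations sum to zero, so if we discard the last copy and average the others we obtain
\begin{align} \label{eq:average}
   \frac{1}{k}\sum_{i=1}^k \ul{Y}_i = \ul{U} - \frac{\ul{W}_{k+1}-\ul{M}}{k}
\end{align}
which has the same law as $\ul{U}+\ul{N}$. We thus have
\begin{align}
   D_{k+1}(\ul{U}+\ul{N})
   & \overset{(a)}{\le} D_v(\ul{Y}_1,\ldots,\ul{Y}_k) \nonumber \\
   & \overset{(b)}{\le} \frac{k}{k+1}\, D_v(\ul{Y}_1,\ldots,\ul{Y}_{k+1}) \nonumber \\
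   & \overset{(c)}{\le} \frac{k}{k+1}\, D_k(\ul{U})
\end{align}
where $(a)$ is \eqref{eq:dpi} for the averaging map \eqref{eq:average}, which takes $G_v$ to $G_{v/k}=G_{k+1}$, and $(b)$ is \eqref{eq:han}. Step $(c)$ is \eqref{eq:dpi} for the channel \eqref{eq:copies}. This channel takes $G_k$ to $G_v$: if $\ul{U}\sim G_k$, then replacing $\ul{U}$ by $\ul{M}$ in \eqref{eq:copies} preserves the joint law and turns each $\ul{Y}_i$ into $\ul{W}_i$. This proves \eqref{eq:contraction}.

Now fix the input $\ul{X}_0=\ul{x}$ and take $\ul{U}=\Phi(\ul{X}_k)$. By \eqref{eq:contraction}, and then by \eqref{eq:dpi} and \eqref{eq:invariant}, we have
\begin{align*}
   (k+1)\,D_{k+1}(\ul{X}_{k+1}) \le k\,D_k(\Phi(\ul{X}_k)) \le k\,D_k(\ul{X}_k).
\end{align*}
The law of $\ul{X}_1$ is $G_1$ shifted by $\Phi(\ul{x})$, so $D_1(\ul{X}_1)=\|\Phi(\ul{x})\|^2=\|\ul{x}\|^2$. Hence $KD_K(\ul{X}_K)\le\|\ul{x}\|^2$. Averaging over the input and using \eqref{eq:snr} gives
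\begin{align} \label{eq:linear}
   D_K(\ul{X}_K|\ul{X}_0) \le \E{\|\ul{X}_0\|^2}/K = L\cdot\SNR.
\end{align}

\subsection{Output Energy}
\label{subsec:energy}
By \eqref{eq:norm}, each step of \eqref{eq:model} adds $L$ to the mean energy. Thus $\E{\|\ul{X}_K\|^2}=Lt$ with $t=K(1+\SNR)$, and we have
\begin{align}
   I(\ul{X}_0;\ul{X}_K)
   & \overset{(a)}{\le} D_t(\ul{X}_K|\ul{X}_0) \nonumber \\
   & \overset{(b)}{=} D_K(\ul{X}_K|\ul{X}_0) + L\log\frac{t}{K} - L\cdot\SNR \nonumber \\
   & \overset{(c)}{\le} L\log(1+\SNR)
\end{align}
where $(a)$ is \eqref{eq:dual}, $(b)$ is \eqref{eq:change} with $s=K$, and $(c)$ is \eqref{eq:linear}. Scaling by $\sigma$ does not affect mutual information, so we arrive at the bound of~\cite{Kramer15}:
\begin{align} \label{eq:bound}
   I(\ul{a}(0);\ul{a}(z^*)) \le L\log\left(1+\frac{E_0}{N_{\rm ASE}B_nT}\right).
\end{align}

\section{Discussion}
\label{sec:discussion}
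\subsection{Spectral Efficiency}
The right side of \eqref{eq:bound} increases with $E_0$, so the bound holds under an average energy constraint. It also covers coding over several blocks, since applying $\Phi$ to each block of a longer vector preserves \eqref{eq:norm} and \eqref{eq:invariant}. With the simulation bandwidth $B=1/\Delta_t=L/T$, the capacity is therefore at most
\begin{align}
   B\log_2(1+\SNR) \quad \text{bits/s}.
\end{align}
If, as in~\cite{Kramer15}, one normalizes by the largest signal bandwidth $W$ along the fiber and takes $B=W$, then the spectral efficiency is at most $\log_2(1+\SNR)$ bits/s/Hz. Our proof has no bearing on which definition of bandwidth is preferable.

\subsection{Extensions}
The proof also covers the more general cascades for which the bound is asserted in~\cite{Kramer15}.

First, $\Phi$ may change from step to step and may be any measurable map satisfying \eqref{eq:norm} and \eqref{eq:invariant}. This includes arbitrary modulus-dependent phases, all-pass filters, and compositions of these, as in other splitting schemes. A final map after the last noise step cannot increase mutual information.

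Second, consider any map that preserves energy and differential entropy, as assumed in~\cite{Kramer15} for polarization, core, and mode multiplexing. Here $L$ counts all components, and the noise is white across them. The identity
\begin{align} \label{eq:entropy}
   D_s(\ul{U}) = L\log(\pi s) + \E{\|\ul{U}\|^2}/s - h(\ul{U})
\end{align}
shows that $\ul{U}\sim G_s$ implies $D_s(\Phi(\ul{U}))=D_s(\ul{U})=0$. Thus \eqref{eq:invariant} holds and the proof applies.

Third, the noise variances may be unequal, as happens for non-uniform step sizes. For $s,u>0$ and $\ul{N}\sim G_u$ independent of $\ul{U}$ we have
\begin{align} \label{eq:general}
   (s+u)\,D_{s+u}(\ul{U}+\ul{N}) \le s\,D_s(\ul{U}).
\end{align}
To see this, take an integer $m\ge1$ and set $\delta=s/m$ and $r=\lfloor u/\delta\rfloor$. Split $\ul{N}$ into $r$ independent parts of variance $\delta$ and an independent Gaussian remainder. Scale by $\delta^{-1/2}$, apply \eqref{eq:contraction} for $k=m,\ldots,m+r-1$, and apply \eqref{eq:dpi} to the remainder. This gives $D_{s+u}(\ul{U}+\ul{N})\le sD_s(\ul{U})/(s+r\delta)$, and $m\to\infty$ gives \eqref{eq:general}. Sec.~\ref{sec:capacity} then goes through with the step count $k$ replaced by the noise variance accumulated in $k$ steps.

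\subsection{Relation to Entropy Power}
Suppose $\ul{U}$ has finite energy and entropy, and choose $s$ so that $h(\ul{U})=L\log(\pi e s)$. When we insert \eqref{eq:entropy} into both sides of \eqref{eq:general}, the energies cancel and we are left with
\begin{align*}
   h(\ul{U}+\ul{N}) \ge L\log\left(\pi e (s+u)\right).
\end{align*}
This is the EPI with one white Gaussian summand, which is the case that~\cite{Kramer15} invokes. So the work that the EPI does there is done here, in full, by \eqref{eq:han} and the copies \eqref{eq:copies}. Using relative entropy also removes the other steps of the earlier proof. The invariance \eqref{eq:invariant} replaces the entropy calculation in polar coordinates, and \eqref{eq:change} replaces the maximum entropy, Hadamard, and Jensen inequalities for the output correlation matrix.

\section{Conclusions}
\label{sec:conclusions}
The bound $\log(1+\SNR)$ for the split-step cascade follows from elementary properties of relative entropy. The deterministic steps preserve energy and white Gaussian noise, and each noise step after the first discards one of $k+1$ exchangeable copies of the signal. Hence $kD_k(\ul{X}_k|\ul{X}_0)$ cannot grow along the fiber, and the output energy converts this fact into the capacity bound.

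\end{document}
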